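\documentclass[a4paper,11pt,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\Fish}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\RCD}{RCD}
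\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Geodesic convexity of Hessian metrics in optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Hessian metric of a smooth Brenier potential between two log-concave measures is geodesically convex, and that its completion is an RCD space. This settles a problem left open by Kolesnikov. Applications include diameter bounds for the transport of the Gaussian measure and for the K\"ahler-Einstein metric of a convex body.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation and background}

By Brenier's theorem \cite{Brenier}, the optimal transport map between two absolutely continuous probability measures $\mu$ and $\nu$ on $\R^n$ is the gradient of a convex function $\Phi$. Following an idea of Calabi \cite{Calabi}, one can study $\Phi$ through the Riemannian metric $g=D^2\Phi$. Kolesnikov \cite{Kol} discovered that if $\mu$ and $\nu$ are log-concave, then the weighted manifold $M$ defined by $g$ and $\mu$ has non-negative Bakry-\'Emery Ricci tensor. This fact has been applied to moment measures and the toric K\"ahler-Einstein equation \cite{Kl, KK2}, and to the distribution of the eigenvalues of $D^2\Phi$ \cite{KK1}. See \cite{DM} for a recent application.

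The manifold $M$ is in general \emph{incomplete}, and for an incomplete manifold a pointwise Ricci bound has no global consequences by itself. The Bishop-Gromov inequality, the curvature-dimension condition and the needle decomposition \cite{Kl2} need to know that any two points are joined by a minimizing geodesic of $M$, that is, that $M$ is \emph{geodesically convex}. This difficulty appears already in \cite{Kol}. There a diameter bound is proved for the transport of the Gaussian measure to a convex body \emph{assuming} geodesic convexity, and it is left open whether the assumption can be removed (see the paragraph after \cite[Theorem 1.3]{Kol}). To our knowledge the problem has remained open.

Two natural approaches do not apply directly. First, there are criteria by Honda \cite{Honda} and Honda-Sun \cite{HS} for the completion of a smooth manifold to be an RCD space. They require the added set to have zero capacity, which fails here even when $\mu=\nu$ is the uniform measure on a ball. Second, one may try to show that the boundary of $M$ has non-negative second fundamental form. However the supports of $\mu$ and $\nu$ are arbitrary convex sets, and $D^2\Phi$ can be unbounded near the boundary even for constant densities, see \cite{CT}.

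In this paper we show that $M$ is geodesically convex for all log-concave $\mu$ and $\nu$ for which it is a smooth Riemannian manifold. Nothing is assumed on the boundaries of the supports, or on the behavior of the densities near them.

\subsection{The Hessian manifold of a log-concave pair}
Let $\Omega, \Omega^*\subset\R^n$ be open convex sets, possibly unbounded. Let $V\in C^\infty(\Omega)$ and $W\in C^\infty(\Omega^*)$ be convex functions such that
\[
\mu=e^{-V}1_\Omega\di x,\qquad \nu=e^{-W}1_{\Omega^*}\di y
\]
are probability measures, and let $\Phi$ be the Brenier potential from $\mu$ to $\nu$.

\begin{definition}[Smooth log-concave pair]\label{def:pair}
We call $(\mu,\nu)$ a \emph{smooth log-concave pair} if moreover $\Phi\in C^\infty(\Omega)$ and $D^2\Phi>0$ on $\Omega$. Its \emph{Hessian manifold} is $M:=(\Omega,g,\mu)$, where $g:=D^2\Phi$. We denote by $\dist$ the Riemannian distance and by $\bar M$ the metric completion, equipped with the measure $\mu$ extended by zero.
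\end{definition}

The condition on $\Phi$ says exactly that $g$ is a smooth Riemannian metric, so it is needed to pose the problem. By Caffarelli's regularity theory \cite{Caf92} and its extensions \cite{CEF, FJ}, it holds automatically if, for example, each density is bounded away from zero on the bounded subsets of its domain. This covers Gaussian measures, uniform measures on convex bodies, and Gaussian or exponential measures restricted to convex sets.

\subsection{Main results}
The first main result is the following.

\begin{theorem}[Geodesic convexity]\label{thm:convex}
Let $M$ be the Hessian manifold of a smooth log-concave pair. Then any two points of $M$ are joined by a minimizing geodesic of $M$. Moreover, every minimizing geodesic of $\bar M$ with endpoints in $M$ is contained in $M$.
\end{theorem}

For $N\in[n,\infty]$, recall that $\mu$ is \emph{$1/N$-concave} if $D^2V\ge (N-n)^{-1}DV\otimes DV$. For $N=n$ this means that $\mu$ is uniform, and for $N=\infty$ it is log-concavity. We write $\Ric_N$ for the $N$-Bakry-\'Emery Ricci tensor of $M$. The second main result turns the pointwise curvature bounds into synthetic ones.

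\begin{theorem}[RCD property]\label{thm:rcd}
Let $M$ be the Hessian manifold of a smooth log-concave pair. Then we have the following.
\begin{enumerate}
\item $\bar M$ is an $\RCD(0,\infty)$ space.
\item If $\Ric_N\ge K$ on $M$ for some $K\ge0$ and $N\in[n,\infty]$, then $\bar M$ is an $\RCD(K,N)$ space.
\item If $\mu$ is $1/N_1$-concave and $\nu$ is $1/N_2$-concave, then $\bar M$ is an $\RCD(0,N)$ space, where
\begin{equation}\label{eq:harmonic}
\frac1N=\frac12\left(\frac1{N_1}+\frac1{N_2}\right).
\end{equation}
\end{enumerate}
\end{theorem}

For instance $N=n$ for two uniform measures. If only $\nu$ is uniform, then $N=2n$, and the corresponding pointwise bound is due to \cite{Kol}. The formula \eqref{eq:harmonic} cannot be improved, see Remark \ref{rem:sharp}.

We give two applications. The first is the diameter bound of \cite{Kol}, now without its additional hypothesis.

\begin{corollary}[Gaussian source]\label{cor:gauss}
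If $\mu$ is the standard Gaussian measure and $\nu$ is the uniform measure on a bounded open convex set $\Omega^*$, then
\[
\diam M\le 12\,n^{1/4}\sqrt{\diam\Omega^*}.
\]
\end{corollary}

For the second, recall that $\nu$ is the \emph{moment measure} of $\Phi$ if $V=\Phi$. Such a smooth $\Phi$ on $\R^n$ exists if $\nu$ has barycenter $0$, $\Omega^*$ is bounded, and $W$ is bounded together with its derivatives, see \cite{BB, Kl}. For uniform $\nu$ it solves the toric K\"ahler-Einstein equation.

\begin{corollary}[Moment measures]\label{cor:moment}
Let $(\mu,\nu)$ be a smooth log-concave pair with $V=\Phi$. Then $M$ is geodesically convex and $\bar M$ is an $\RCD(\frac12,\infty)$ space. If $\nu$ is uniform, then $\bar M$ is a compact $\RCD(\frac12,2n)$ space of diameter at most $\pi\sqrt{4n-2}$.
\end{corollary}

\subsection{Proof and organization}
As in \cite{Kol}, we approximate $M$ by complete Hessian manifolds. The problem is to keep their minimizing geodesics away from $\partial\Omega$. A geodesic that runs close to a flat part of the boundary cannot be recognized by any pointwise quantity, so we detect the boundary with the heat kernel. The argument has three parts.

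First, the entropy of the heat kernel at time $t$ changes in a controlled way when its pole moves along a minimizing geodesic, uniformly in $t$ (Proposition \ref{prop:entropy}). Here we use the idea of Colding-Naber \cite{CN}, also central in \cite{Deng}, of smoothing the distance functions from the two endpoints by the heat flow. Their theorems need a finite dimension bound, which is not available for general log-concave measures, and we do not use them.

Second, let $X$ be distributed according to the heat kernel and put $Y=D\Phi(X)$. Log-concavity gives $\Cov(X,Y)\le 2nt$. The functional Santal\'o inequality \cite{AKM}, used as by Fathi \cite{Fathi}, then bounds the entropies of $X$ and $Y$ by the Gaussian value. Near equality forces $X$ to be almost Gaussian, so that $X$ charges every half-space containing the pole (Lemma \ref{lem:halfspace}).

Third, near equality holds for small $t$ at any interior point, and the first part carries it along the geodesic up to the first time at which the geodesic could leave $\Omega$. The second part then shows that it does not leave. In this step we must also prevent the weight from dropping near the geodesic, for which we use that geodesics do not branch in the smooth part.

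Section \ref{sec:hessian} collects formulas and constructs the approximation. Section \ref{sec:heat} treats the heat kernel, and Section \ref{sec:geod} contains the estimates along geodesics. Theorem \ref{thm:convex} is proved in Section \ref{sec:convex}. Theorem \ref{thm:rcd} and the corollaries are proved in Section \ref{sec:rcd}. We close with some questions in Section \ref{sec:open}.

\section{Calculus on Hessian manifolds}\label{sec:hessian}
We use the following conventions.
\begin{itemize}
\item $D$ and the dot product are Euclidean, while $\nabla$, $\Hess$, $\Delta$, $\langle\cdot,\cdot\rangle$ and the balls $B_r(x)$ refer to $g$. Norms of points of $\R^n$ are Euclidean, and norms of tensors on $M$ are taken with respect to $g$.
\item Geodesics have unit speed.
\item Half-spaces are closed Euclidean half-spaces.
\item Constants $C$ may change from line to line.
\end{itemize}

\subsection{Basic formulas}
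Fix a smooth log-concave pair and put $y=y(x):=D\Phi(x)$. The map $y$ is open and takes values in the closure of $\Omega^*$, hence in $\Omega^*$. The Monge-Amp\`ere equation reads
\begin{equation}\label{eq:MA}
\log\det D^2\Phi=W(y)-V(x).
\end{equation}
Therefore
\[
\mu=e^{-w}\mathrm{vol}_g,\qquad w:=\tfrac12\bigl(V(x)+W(y)\bigr).
\]
The weighted Laplacian $L:=\Delta-\langle\nabla w,\nabla\,\cdot\,\rangle$ is given by $Lf=\Phi^{ij}f_{ij}-DW(y)\cdot Df$, where $(\Phi^{ij})=(D^2\Phi)^{-1}$. Differentiating \eqref{eq:MA} gives
\begin{equation}\label{eq:coord}
Lx_i=-W_i(y),\qquad Ly_i=-V_i(x),\qquad \langle\nabla x_i,\nabla y_j\rangle=\delta_{ij}.
\end{equation}
Put $\Ric_\infty:=\Ric+\Hess w$ and $\Ric_N:=\Ric_\infty-(N-n)^{-1}\di w\otimes\di w$. As usual, $N=n$ is allowed only if $w$ is constant, and then $\Ric_n=\Ric$. Kolesnikov's formula \cite[Section 4]{Kol} is
\begin{equation}\label{eq:ric}
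\Ric_\infty(v,v)=\tfrac14|D^3\Phi(v,\cdot,\cdot)|^2+\tfrac12D^2V(v,v)+\tfrac12D^2W(D^2\Phi\,v,D^2\Phi\,v)\ge0.
\end{equation}

For $z\in\Omega$ define
\[
u_z(x):=(x-z)\cdot(y(x)-y(z)).
\]
Part (1) of the next lemma is from \cite[Section 5]{Kol}. The computations behind (2) and (3) also underlie the monotonicity formula of Collins-Tong \cite{CT}.

\begin{lemma}[Extrinsic distance]\label{lem:u}
We have the following.
\begin{enumerate}
\item $\dist(z,\cdot)^2\le u_z$.
\item $|\nabla u_z|^2\ge4u_z$.
\item $Lu_z\le 2n+2w(z)-2w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The energy of the Euclidean segment from $z$ to $x$, parametrized by $[0,1]$, is $u_z(x)$. This proves (1). With $A=D^2\Phi(x)$, $\xi=x-z$ and $\eta=y(x)-y(z)$, we have
\[
|\nabla u_z|^2=A\xi\cdot\xi+A^{-1}\eta\cdot\eta+2\xi\cdot\eta\ge4\xi\cdot\eta,
\]
which is (2). Finally \eqref{eq:coord} gives $Lu_z=2n-DV(x)\cdot\xi-DW(y)\cdot\eta$, and (3) follows from the convexity of $V$ and $W$.
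\end{proof}

\subsection{Approximation by complete manifolds}
\begin{definition}[Uniform pair]
We say that $(\mu,\nu)$ is \emph{uniformly convex} if $\Omega=\Omega^*=\R^n$ and the eigenvalues of $D^2V$ and $D^2W$ lie in a compact subset of $(0,\infty)$.
\end{definition}

Caffarelli's contraction theorem \cite{Caf00} (see also \cite{Kol2}) says that $D^2V\le\lambda_1$ and $D^2W\ge\lambda_2$ imply $D^2\Phi\le\sqrt{\lambda_1/\lambda_2}$. Apply it to $\Phi$ and to its Legendre transform, and use interior regularity. We see that for a uniformly convex pair $\Phi$ is smooth and the eigenvalues of $D^2\Phi$ lie in a compact subset of $(0,\infty)$. In particular $M$ is complete. None of our estimates will depend on these eigenvalue bounds.

\begin{proposition}[Approximation]\label{prop:approx}
For any smooth log-concave pair $(\mu,\nu)$ there are uniformly convex pairs $(\mu_k,\nu_k)$ such that:
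\begin{enumerate}
\item $\mu_k\to\mu$ and $\nu_k\to\nu$ in total variation;
\item $g_k\to g$ and $w_k\to w$ in $C^\infty_{\mathrm{loc}}(\Omega)$;
\item $\inf_k\inf_{\R^n}w_k>-\infty$.
\end{enumerate}
\end{proposition}
\begin{proof}
Extend $V$ to a lower semicontinuous convex function $\R^n\to(-\infty,\infty]$. Since $e^{-V}$ is integrable, $V\ge c|x|-C$ for some $c>0$. The Moreau envelopes
\[
V^k(x):=\min_{x'}\left(V(x')+\tfrac k2|x-x'|^2\right)
\]
are convex, satisfy $D^2V^k\le k$, and increase pointwise to $V$. Moreover $V^1$ is bounded below and $e^{-V^1}$ is integrable. For $x$ in a compact subset of $\Omega$ and large $k$, the minimizer is the solution of $x'+DV(x')/k=x$. Thus $V^k\to V$ in $C^\infty_{\mathrm{loc}}(\Omega)$ by the inverse function theorem.

Mollify $V^k$ at a sufficiently small scale, and add $|x|^2/(2k)$ and a normalizing constant. Call the result $V_k$, and define $W_k$ in the same way. The normalizing constants tend to $0$ by dominated convergence. This gives (1) and (3), and also $V_k\to V$ and $W_k\to W$ smoothly on compact subsets of $\Omega$ and $\Omega^*$.

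The optimal plans converge weakly to the optimal plan of $(\mu,\nu)$ \cite[Theorem 5.20]{Villani}. The maps $D\Phi_k$ are monotone and $D\Phi$ is continuous, so $D\Phi_k\to D\Phi$ locally uniformly in $\Omega$. By \eqref{eq:MA}, $\det D^2\Phi_k$ is locally bounded above and below, uniformly in $k$. As $\Phi$ is strictly convex, small sections of $\Phi_k$ around a given point stay in a fixed compact subset of $\Omega$. Caffarelli's interior $C^{1,\alpha}$ and $C^{2,\alpha}$ estimates (see \cite[Chapter 4]{Figalli}) and the Schauder estimates now give (2).
\end{proof}

\section{Heat kernel and half-spaces}\label{sec:heat}
\subsection{Entropy and Fisher information}
Fix a uniformly convex pair. Then $M$ is a complete weighted manifold with $\Ric_\infty\ge0$ and $\mu(M)=1$. Let $P_t=e^{tL}$ and let $p_t(z,x)$ be the heat kernel with respect to $\mu$. Put
\[
\Ent_t(z):=\int p_t(z,\cdot)\log p_t(z,\cdot)\di\mu,\qquad
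\Fish_t(z):=\int\frac{|\nabla p_t(z,\cdot)|^2}{p_t(z,\cdot)}\di\mu .
\]
We use the following known facts.
\begin{itemize}
\item{(Heat kernel, \cite{Grig, BGL})} The function $p_t(z,\cdot)$ is positive and bounded, belongs to $H^{1,2}(M)$ and has integral $1$. The map $z\mapsto p_t(z,\cdot)\in L^2(\mu)$ is smooth, and $C_c^\infty(M)$ is dense in $H^{1,2}(M)$.
\item{(Bakry-\'Emery estimate, \cite{BGL})} For all $\varphi\in H^{1,2}(M)$,
\begin{equation}\label{eq:BE}
|\nabla P_t\varphi|^2\le P_t|\nabla\varphi|^2 .
\end{equation}
\item{(Regularization)} For any probability measure $\rho=f\mu$ with $f$ smooth and positive and with finite entropy and second moment,
\begin{equation}\label{eq:EVI}
\Fish_t(z)\le\int\frac{|\nabla f|^2}{f}\di\mu+\frac1{t^2}\int\dist(z,\cdot)^2\di\rho .
\end{equation}
Indeed, the heat flow is the $\mathrm{EVI}_0$ gradient flow of the entropy in the Wasserstein space, and the Fisher information is the squared slope \cite{AGS14}. So \eqref{eq:EVI} is the slope estimate for such flows, see \cite[Theorem 4.3.2]{AGS08} and \cite[Theorem 3.5]{MS}.
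\end{itemize}

For random vectors in $\R^n$ we write $\Cov(X,Y):=\E[(X-\E X)\cdot(Y-\E Y)]$. If $X$ has Lebesgue density $q$, its differential entropy is $h(X):=-\int q\log q\di x$.

\begin{lemma}[A priori bounds]\label{lem:apriori}
Let $X$ have law $p_t(z,\cdot)\mu$, let $Y:=D\Phi(X)$, and put $Q(z):=2n+2w(z)-2\inf w$. Then we have the following.
\begin{enumerate}
\item $\E\,\dist(z,X)^2\le\E\,u_z(X)\le Q(z)t$.
\item $\Fish_t(z)\le 2Q(z)/t$.
\item $\Cov(X,Y)\le2nt$.
\item $h(X)+h(Y)=-2\Ent_t(z)+2P_tw(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operator $L$ has bounded second order coefficients and Lipschitz drift. Hence $X$ has all moments, and $\partial_tP_t\varphi=P_tL\varphi$ holds for the functions $x_i$, $y_i$ and $x\cdot y$. Thus (1) follows from Lemma \ref{lem:u}. By \eqref{eq:coord},
\[
\frac{\di}{\di t}\Cov(X,Y)=2n-\Cov(X,DV(X))-\Cov(Y,DW(Y))\le2n,
\]
because $DV$ and $DW$ are monotone maps. This proves (3).

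For (2), let $\rho=f\mu$ be the probability measure with $f$ proportional to $e^{-u_z/4t}$. Integration by parts gives
\[
\int|\nabla u_z|^2\di\rho=4t\int Lu_z\di\rho\le4tQ(z).
\]
Hence $\int|\nabla f|^2/f\di\mu\le Q(z)/(4t)$. By Lemma \ref{lem:u} we also get $\int\dist(z,\cdot)^2\di\rho\le Q(z)t$. Now apply \eqref{eq:EVI}.

Finally, the Lebesgue density of $X$ at $x$ is $p_t(z,x)e^{-V(x)}$, and that of $Y$ at $y(x)$ is $p_t(z,x)e^{-W(y(x))}$. This gives (4).
\end{proof}

At interior points of $\Omega$ the entropy has the Euclidean behavior for small times, uniformly along the approximation.

\begin{lemma}[Short time entropy]\label{lem:short}
In the setting of Proposition \ref{prop:approx}, let $z_k\to z\in\Omega$ and $\eps>0$. Then there are $t_0>0$ and $k_0$ such that for $t\le t_0$ and $k\ge k_0$ the entropy of $M_k$ satisfies
\[
\Ent^k_t(z_k)\le w_k(z_k)-\frac n2\log(4\pi et)+\eps .
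\]
\end{lemma}
\begin{proof}
It suffices to consider a sequence with $t\to0$ and $k\to\infty$. Put
\[
\xi:=t^{-1/2}D^2\Phi(z)^{1/2}(x-z_k),\qquad F:=t^{n/2}e^{-w(z)}p^k_t(z_k,\cdot).
\]
For fixed $x$, the function $(z',t)\mapsto p_t^k(z',x)$ is a positive solution of the heat equation with integral $1$. The local parabolic mean value inequality near $z$ therefore gives $F\le C$ on all of $\R^n$, uniformly along the sequence.

Let $q$ be the Lebesgue density of $\xi(X)$. By \eqref{eq:MA}, $q=(1+o(1))F$ on bounded sets of $\xi$. In the coordinates $\xi$, the operators $tL_k$ converge locally smoothly to the Euclidean Laplacian. Now $q$ dominates the corresponding Dirichlet heat kernel of each ball $\{|\xi|<R\}$, and these converge to the Euclidean ones. Since $\int q=1$, it follows that $q\to G:=(4\pi)^{-n/2}e^{-|\xi|^2/4}$ in $L^1$. Thus for each $R$,
\[
\limsup\E\log F(X)\le\int_{|\xi|\le R}G\log G+C\int_{|\xi|>R}G .
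\]
As $R\to\infty$, the right-hand side tends to $-\frac n2\log(4\pi e)$. We conclude because $\Ent_t^k(z_k)=\E\log F(X)+w(z)-\frac n2\log t$.
\end{proof}

\subsection{Almost maximal entropy}
We recall the functional Santal\'o inequality \cite[Theorem 1.3]{AKM}. Let $\Psi$ be a lower semicontinuous convex function such that $e^{-\Psi}$ is a probability density with barycenter $0$, and let $\Psi^*$ be its Legendre transform. Then
\begin{equation}\label{eq:santalo}
\int e^{-\Psi^*}\le(2\pi)^n,
\end{equation}
and equality holds only if $e^{-\Psi}$ is Gaussian.

\begin{lemma}[Half-space lemma]\label{lem:halfspace}
For every $Q>0$ there is $\eps_0=\eps_0(n,Q)>0$ with the following property. Let $\Psi\in C^2(\R^n)$ be such that the eigenvalues of $D^2\Psi$ lie in a compact subset of $(0,\infty)$. Let $X$ have finite second moment and finite differential entropy, and put $Y:=D\Psi(X)$. Assume that for some $z\in\R^n$ and $t>0$,
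\begin{gather*}
\Cov(X,Y)\le2nt,\qquad \E\bigl[(X-z)\cdot(Y-D\Psi(z))\bigr]\le Qt,\\
h(X)+h(Y)\ge n\log(4\pi et)-\eps_0 .
\end{gather*}
Then $\Prob(X\in H)\ge\eps_0$ for every half-space $H$ containing $z$.
\end{lemma}
\begin{proof}
Suppose that there are counterexamples $(\Psi_j,X_j,z_j,t_j,H_j)$ for a sequence $\eps_j\to0$.

\textbf{Step 1}: \textit{Normalization.}

Dividing $X_j$ and $Y_j$ by $\sqrt{2t_j}$, we may assume $2t_j=1$. The three quantities in the hypothesis are unchanged by affine changes of the variable $x$ and by adding an affine function to $\Psi_j$. Translate so that $\E X_j=0$. Next add the linear function $b\cdot x$ for which $\int e^{-\Psi_j-b\cdot x}\di x$ is minimal, so that $e^{-\Psi_j}$ has barycenter $0$. After a linear change of variable and the addition of a constant, $e^{-\Psi_j}$ is an isotropic probability density.

Put $J_j:=\int e^{-\Psi_j^*}$. The relative entropies
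\[
\alpha_j:=\E\Psi_j(X_j)-h(X_j),\qquad \beta_j:=\E\Psi_j^*(Y_j)+\log J_j-h(Y_j)
\]
are non-negative. We have $\Psi_j(X_j)+\Psi_j^*(Y_j)=X_j\cdot Y_j$ and $\E[X_j\cdot Y_j]=\Cov(X_j,Y_j)\le n$. Thus
\[
\alpha_j+\beta_j\le\log\frac{J_j}{(2\pi)^n}+\eps_j .
\]
By \eqref{eq:santalo}, $\alpha_j\to0$ and $J_j\to(2\pi)^n$.

\textbf{Step 2}: \textit{Along a subsequence, $X_j$ converges in total variation to the standard Gaussian vector, and $\Psi_j\to\frac12|x|^2+\frac n2\log2\pi$ in $C^1_{\mathrm{loc}}(\R^n)$.}

Isotropic log-concave densities satisfy $\Psi_j\ge-C$ on $\R^n$ and $\Psi_j\le C$ on $\{|x|\le c\}$, with constants depending only on $n$ \cite[Theorem 5.14]{LV}. By convexity and $\int e^{-\Psi_j}=1$ they therefore satisfy $\Psi_j\ge c'|x|-C'$. Hence a subsequence converges to a lower semicontinuous convex function $\Psi_\infty$, pointwise off the boundary of its domain. Also $e^{-\Psi_j}\to e^{-\Psi_\infty}$ in $L^1$, and the limit is isotropic.

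We have $\Psi_j^*(y)\ge c|y|-C$ and $\liminf_j\Psi_j^*\ge\Psi_\infty^*$. Fatou's lemma gives $\int e^{-\Psi_\infty^*}\ge(2\pi)^n$. By the equality case of \eqref{eq:santalo}, $e^{-\Psi_\infty}$ is the standard Gaussian density. The claim on $\Psi_j$ follows by convexity. The claim on $X_j$ follows from $\alpha_j\to0$ and Pinsker's inequality.

\textbf{Step 3}: \textit{Conclusion.}

Choose $R=R(n)$ with $\Prob(|X_j|\le R)\ge3/4$ for large $j$. By Markov's inequality there is a point $x_j$ with $|x_j|\le R$ and $(x_j-z_j)\cdot(D\Psi_j(x_j)-D\Psi_j(z_j))\le Q$. By convexity, the left-hand side is at least $\Psi_j(z_j)-\Psi_j(x_j)-D\Psi_j(x_j)\cdot(z_j-x_j)$. Hence
\[
\Psi_j(z_j)\le C(1+|z_j|)
\]
with $C$ independent of $j$. If $|z_j|\to\infty$ along a subsequence, then \textbf{Step 2} and convexity give $\Psi_j(z_j)/|z_j|\to\infty$. So the points $z_j$ are bounded. Then the Gaussian measure of $H_j$ is bounded away from zero, and so is $\Prob(X_j\in H_j)$ for large $j$. This is a contradiction.
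\end{proof}

\section{Estimates along a minimizing geodesic}\label{sec:geod}
In this section we fix a uniformly convex pair and a minimizing geodesic $\gamma:[0,\ell]\to M$ from $a$ to $b$. Put $r_a:=\dist(a,\cdot)$ and $r_b:=\dist(b,\cdot)$. Let $\delta\in(0,\ell/2)$ and $C_0\ge1$ be such that:
\begin{enumerate}
\item[(A1)] $\ell\le C_0$, $\inf w\ge-C_0$ and $w(\gamma(\delta))\le C_0$;
\item[(A2)] for $o\in\{a,b\}$, the injectivity radius at $o$ is greater than $\delta$, and $Lr_o\le C_0$ on $\{\delta/2\le r_o\le\delta\}$.
\end{enumerate}
All constants $C$ and $C_1$ below depend only on $n$, $\delta$ and $C_0$.

\subsection{Laplacian comparison}
Define
\[
\Lambda:=C_0-Lr_a\quad\text{on }\{r_a\ge\delta\}\setminus\Cut(a),\qquad \Lambda:=0\quad\text{elsewhere}.
\]

\begin{lemma}[Oscillation of the weight]\label{lem:riccati}
We have $\Lambda\ge0$, and the following hold.
\begin{enumerate}
\item Let $c$ be the minimizing geodesic from $a$ to $x\notin\Cut(a)$, and let $\delta\le s\le r_a(x)\le\ell+1$. Then
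\[
|w(x)-w(c(s))|\le C(1+\Lambda(x))\sqrt{r_a(x)-s}.
\]
\item For $\sigma\in[\delta,\ell-\delta]$ we have $|w(\gamma(\sigma))|\le C$, and hence $Q(\gamma(\sigma))\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\lambda:=(Lr_a)\circ c$ and $m:=(\Delta r_a)\circ c$, so that $(w\circ c)'=m-\lambda$. The Bochner formula and \eqref{eq:ric} give
\[
\lambda'=-|\Hess r_a|^2-\Ric_\infty(c',c')\le-m^2/n .
\]
Since $\lambda(\delta)\le C_0$, we obtain $\Lambda(x)\ge0$ and
\[
C_0-\Lambda(x)\le\lambda\le C_0\ \text{ on }[\delta,r_a(x)],\qquad\int_\delta^{r_a(x)}m^2\le n\Lambda(x).
\]
Now (1) follows from the Cauchy-Schwarz inequality.

In the same way $Lr_b\le C_0$ on $\{r_b\ge\delta\}\setminus\Cut(b)$. The function $r_a+r_b$ is smooth near $\gamma(\sigma)$ and attains its minimum there. Hence $Lr_a\ge-Lr_b\ge-C_0$ at $\gamma(\sigma)$, that is, $\Lambda(\gamma(\sigma))\le2C_0$. Thus (2) follows from (1) with $s=\delta$ and from (A1).
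\end{proof}

Fix a smooth convex function $\chi$ on $[0,\infty)$ which is constant on $[0,\delta/2]$ and satisfies $\chi(r)=r$ for $r\ge\delta$. Put $f_a:=\chi(r_a)$ and $f_b:=\chi(r_b)$. These functions are $1$-Lipschitz and belong to $H^{1,2}(M)$. Moreover
\begin{equation}\label{eq:excess}
f_a+f_b\ge\ell,\quad\text{with equality on }\gamma([\delta,\ell-\delta]).
\end{equation}
The singular part of the Laplacian of a distance function on the cut locus is non-positive. Hence there is $C_1$ such that, for all non-negative $\psi\in H^{1,2}(M)$,
\begin{equation}\label{eq:weak}
-\int\langle\nabla f_a,\nabla\psi\rangle\di\mu+\int\Lambda\psi\di\mu\le C_1\int\psi\di\mu,\qquad
-\int\langle\nabla f_b,\nabla\psi\rangle\di\mu\le C_1\int\psi\di\mu .
\end{equation}
Here one first takes $\psi$ with compact support, and then uses density and Fatou's lemma.

\begin{lemma}[Heat flow of distance functions]\label{lem:heatdist}
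For $z\in\gamma([\delta,\ell-\delta])$ and $t>0$,
\[
|P_tf_b(z)-f_b(z)|\le C_1t,\qquad\int_0^tP_\tau\Lambda(z)\di\tau\le2C_1t .
\]
\end{lemma}
\begin{proof}
Take $\psi=p_\tau(z,\cdot)$ in \eqref{eq:weak} and integrate in $\tau$. This gives
\[
P_tf_a(z)+\int_0^tP_\tau\Lambda(z)\di\tau\le f_a(z)+C_1t,\qquad P_tf_b(z)\le f_b(z)+C_1t .
\]
By \eqref{eq:excess}, $P_tf_a(z)+P_tf_b(z)\ge f_a(z)+f_b(z)$. Both assertions follow from these three inequalities.
\end{proof}

\subsection{Entropy along the geodesic}
The point of the next estimate is that its constant does not depend on $t$.

\begin{proposition}[Propagation of entropy]\label{prop:entropy}
For $\delta\le s<\sigma\le\ell-\delta$ and all $t>0$,
\[
\Ent_t(\gamma(\sigma))\le\Ent_t(\gamma(s))+C\sqrt{\sigma-s}.
\]
\end{proposition}
\begin{proof}
For $\eta>0$ put
\[
F(r):=\int\bigl(p_t(\gamma(r),\cdot)+\eta\bigr)\log\bigl(p_t(\gamma(r),\cdot)+\eta\bigr)\di\mu .
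\]
This is a $C^1$ function of $r$. Fix $r\in[s,\sigma]$ and write $z=\gamma(r)$, $p=p_t(z,\cdot)$ and $\varphi=\log(p+\eta)\in H^{1,2}(M)$. The total mass of the heat kernel is constant, so
\[
F'(r)=\langle\nabla P_t\varphi(z),\gamma'(r)\rangle .
\]
By Lemmas \ref{lem:apriori} and \ref{lem:riccati},
\[
P_t|\nabla\varphi|^2(z)\le\Fish_t(z)\le C/t .
\]
The function $\psi:=p-\eta\log(1+p/\eta)$ satisfies $0\le\psi\le p$ and $\nabla\psi=p\nabla\varphi$. So \eqref{eq:weak} gives
\[
-P_t\langle\nabla\varphi,\nabla f_b\rangle(z)\le C_1 .
\]
For $\theta>0$, apply \eqref{eq:BE} to $\theta\varphi-f_b$ and use $|\nabla f_b|\le1$. We get
\begin{align*}
\theta F'(r)-(P_tf_b\circ\gamma)'(r)
&\le\tfrac12+\tfrac12|\nabla P_t(\theta\varphi-f_b)|^2(z)\\
&\le1+C_1\theta+C\theta^2/t .
\end{align*}
Since $(f_b\circ\gamma)'=-1$ on $[s,\sigma]$, Lemma \ref{lem:heatdist} shows that
\[
\int_s^\sigma\bigl(1+(P_tf_b\circ\gamma)'\bigr)\di r\le2C_1t .
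\]
Therefore
\[
F(\sigma)-F(s)\le\frac{2C_1t}\theta+\left(C_1+\frac{C\theta}t\right)(\sigma-s).
\]
Choose $\theta=t/\sqrt{\sigma-s}$ and let $\eta\to0$.
\end{proof}

\subsection{Distance from the boundary}
We now combine the preceding results. The conclusion says that $\gamma(\sigma)$ lies well inside the support of $\mu$.

\begin{proposition}[Depth estimate]\label{prop:depth}
There is $\eps_1=\eps_1(n,\delta,C_0)\in(0,1)$ with the following property. Let $\delta\le s<\sigma\le\ell-\delta$, $0<\vartheta\le\sigma-s\le\eps_1$ and $0<t\le\eps_1\vartheta^2$. Assume that:
\begin{enumerate}
\item[(i)] every minimizing geodesic $c$ from $a$ to a point of $B_\vartheta(\gamma(\sigma))$ satisfies $w(c(s))\ge w(\gamma(s))-\eps_1$;
\item[(ii)] $\Ent_\tau(\gamma(s))\le w(\gamma(s))-\frac n2\log(4\pi e\tau)+\eps_1$ for all $\tau\in[t/2,t]$.
\end{enumerate}
Then $\mu(H)\ge\kappa$ for every half-space $H$ containing $\gamma(\sigma)$, where $\kappa>0$ depends only on $n$, $\delta$, $C_0$ and $t$.
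\end{proposition}
\begin{proof}
Put $z=\gamma(\sigma)$. By Lemma \ref{lem:heatdist} we can choose $\tau\in[t/2,t]$ with $P_\tau\Lambda(z)\le4C_1$. Let $X$ have law $p_\tau(z,\cdot)\mu$ and let $Y=D\Phi(X)$.

If $x\in B_\vartheta(z)\setminus\Cut(a)$, then $0\le r_a(x)-s\le2\eps_1$ and $r_a(x)\le\ell+1$. Thus (i) and Lemma \ref{lem:riccati} give
\[
w(x)\ge w(\gamma(s))-C(1+\Lambda(x))\sqrt{\eps_1}.
\]
The cut locus is a null set. Outside $B_\vartheta(z)$ we have $w\ge-C_0\ge w(\gamma(s))-C$, and Lemma \ref{lem:apriori} gives $\Prob(X\notin B_\vartheta(z))\le C\tau/\vartheta^2\le C\eps_1$. Taking expectations, we obtain
\begin{equation}\label{eq:weight}
P_\tau w(z)\ge w(\gamma(s))-C\sqrt{\eps_1}.
\end{equation}
On the other hand, (ii) and Proposition \ref{prop:entropy} give
\begin{equation}\label{eq:entz}
\Ent_\tau(z)\le w(\gamma(s))-\frac n2\log(4\pi e\tau)+C\sqrt{\eps_1}.
\end{equation}
By (4) of Lemma \ref{lem:apriori}, \eqref{eq:weight} and \eqref{eq:entz} imply
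\[
h(X)+h(Y)\ge n\log(4\pi e\tau)-C\sqrt{\eps_1}.
\]
The other two hypotheses of Lemma \ref{lem:halfspace} hold with $\Psi=\Phi$ and $Q\le C$, by Lemmas \ref{lem:apriori} and \ref{lem:riccati}. Let $\eps_0$ be the corresponding constant, and choose $\eps_1$ so that $C\sqrt{\eps_1}\le\eps_0$. Then $\Prob(X\in H)\ge\eps_0$.

Finally, $\Ent_\tau(z)$ is the relative entropy of the law of $X$ with respect to the probability measure $\mu$. Jensen's inequality on $H$ and on its complement yields
\[
\Prob(X\in H)\log\frac1{\mu(H)}\le\Ent_\tau(z)+\log2 .
\]
By \eqref{eq:entz}, the right-hand side is bounded in terms of $n$, $\delta$, $C_0$ and $t$.
\end{proof}

\section{Geodesic convexity}\label{sec:convex}
Fix a smooth log-concave pair and the approximation $M_k=(\R^n,g_k,\mu_k)$ of Proposition \ref{prop:approx}. Let $\dist_k$ be the distance of $M_k$.

\subsection{The limit distance}
Since $g_k\to g$ locally uniformly in $\Omega$, we have $\limsup_k\dist_k\le\dist$, and the functions $\dist_k$ are locally equicontinuous on $\Omega\times\Omega$. After passing to a subsequence, they converge locally uniformly to a pseudo-distance $\dist_\infty\le\dist$.

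A priori $\dist_\infty$ could be smaller than $\dist$, because curves in $M_k$ may leave $\Omega$. However, suppose that $\{\dist(x,\cdot)\le\rho\}$ is a compact subset of $\Omega$. Any curve from $x$ either stays in this ball or reaches its boundary. Hence
\begin{equation}\label{eq:local}
\dist_\infty(x,\cdot)\ge\min\{\dist(x,\cdot),\rho\}.
\end{equation}
In particular $\dist_\infty$ is a distance.

Fix $q\in\Omega$. We say that a geodesic $\gamma$ of $M$ is \emph{directed to $q$} on an interval if $\dist_\infty(\gamma(\sigma),q)+\sigma$ is constant there.

\begin{lemma}[Limits of geodesics]\label{lem:direction}
Let $a\in\Omega$. Let $c_k$ be minimizing geodesics of $M_k$ from $a$ to points $x_k$, with lengths bounded away from zero, such that
\[
\dist_k(a,x_k)+\dist_k(x_k,q)-\dist_k(a,q)\to0 .
\]
Then we have the following.
\begin{enumerate}
\item If $v$ is a subsequential limit of $c_k'(0)$, then the geodesic $c$ of $M$ with $c'(0)=v$ is directed to $q$ on a short interval $[0,\tau_0]$.
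\item If $\gamma:[-\tau_1,0]\to M$ is a geodesic directed to $q$, with $\tau_1>0$ and $\gamma(0)=a$, then $c_k'(0)\to\gamma'(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $\tau$ we have $c_k(\tau)\to c(\tau)$ along the subsequence, and
\[
\dist_k(c_k(\tau),q)\le\dist_k(a,x_k)-\tau+\dist_k(x_k,q).
\]
Thus $\dist_\infty(c(\tau),q)\le\dist_\infty(a,q)-\tau$. The reverse inequality follows from $\dist_\infty\le\dist$. This proves (1).

In the situation of (2) we get, for small $\tau$,
\[
\dist(\gamma(-\tau),c(\tau))\ge\dist_\infty(\gamma(-\tau),q)-\dist_\infty(c(\tau),q)=2\tau .
\]
So the concatenation of $\gamma$ and $c$ is minimizing near $a$, and it has no corner. Hence $v=\gamma'(0)$.
\end{proof}

\subsection{Directed geodesics do not escape}
\begin{proposition}[Extension]\label{prop:extend}
Let $p\in\Omega\setminus\{q\}$, and let $\gamma$ be a geodesic of $M$ starting at $p$ which is directed to $q$ on a short initial interval. Then $\gamma$ extends in $M$ to a geodesic of length $\dist_\infty(p,q)$ ending at $q$.
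\end{proposition}
\begin{proof}
Shift the parameter so that $a:=\gamma(0)$ is an interior point of the initial directed piece. Put $\ell:=\dist_\infty(a,q)>0$, and let $[0,\sigma_*)$ be the maximal forward interval of existence of $\gamma$ in $M$.

Let $\gamma_k$ be a minimizing geodesic of $M_k$ from $a$ to $q$. Its length $\ell_k$ tends to $\ell$. By Lemma \ref{lem:direction}, $\gamma_k'(0)\to\gamma'(0)$. By continuous dependence for the geodesic equation, $\gamma_k\to\gamma$ on compact subsets of $[0,\min\{\sigma_*,\ell\})$. In particular $\dist_\infty(\gamma(\sigma),q)=\ell-\sigma$ on this interval.

If $\sigma_*\ge\ell$, then \eqref{eq:local} at $q$ shows that $\gamma(\sigma)\to q$ as $\sigma\uparrow\ell$, and we are done. So assume for a contradiction that $\sigma_*<\ell$.

By Proposition \ref{prop:approx}, there are $0<\delta<\frac12\min\{\sigma_*,\ell-\sigma_*\}$ and $C_0$ such that $\gamma_k$ satisfies (A1) and (A2) in $M_k$ for all large $k$. We may also assume $\ell_k-\delta>\sigma_*$. Let $\eps_1$ be given by Proposition \ref{prop:depth}. Fix $s\in(\delta,\sigma_*)$ with $\sigma_*-s\le\eps_1$, and put $s_1:=(s+\sigma_*)/2$.

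\textbf{Step 1}: \textit{There is $\vartheta\in(0,s_1-s]$ such that hypothesis {\rm(i)} of Proposition \ref{prop:depth} holds in $M_k$ for all large $k$ and all $\sigma\in[s_1,\sigma_*)$.}

Otherwise, along a subsequence, there are $\sigma_k\in[s_1,\sigma_*)$ and minimizing geodesics $c_k$ from $a$ to points $x_k$ such that
\[
\dist_k(x_k,\gamma_k(\sigma_k))\to0,\qquad w_k(c_k(s))<w_k(\gamma_k(s))-\eps_1 .
\]
The first condition allows us to apply Lemma \ref{lem:direction}, so $c_k'(0)\to\gamma'(0)$. Since $\gamma([0,s])$ is a compact subset of $\Omega$, both $c_k(s)$ and $\gamma_k(s)$ converge to $\gamma(s)$. This contradicts the second condition, because $w_k\to w$ uniformly near $\gamma(s)$.

\textbf{Step 2}: \textit{There is $\kappa>0$ such that $\mu(H)\ge\kappa$ whenever $\sigma\in[s_1,\sigma_*)$ and $H$ is a half-space containing $\gamma(\sigma)$.}

Apply Lemma \ref{lem:short} to $z_k=\gamma_k(s)$. We find $t\le\eps_1\vartheta^2$ such that hypothesis (ii) holds in $M_k$ for all large $k$. Proposition \ref{prop:depth} gives $\kappa>0$, independent of $k$ and $\sigma$, such that $\mu_k(H)\ge\kappa$ for all half-spaces containing $\gamma_k(\sigma)$. If $\gamma(\sigma)$ lies in the interior of $H$, let $k\to\infty$. The remaining half-spaces are decreasing limits of such ones.

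\textbf{Step 3}: \textit{Conclusion.}

Let $F$ be the set of $x\in\R^n$ such that every half-space containing $x$ has $\mu$-measure at least $\kappa$. This set is closed and bounded. It is contained in $\Omega$, because a point outside the open convex set $\Omega$ lies in a half-space disjoint from $\Omega$. By \textbf{Step 2}, $\gamma([s_1,\sigma_*))\subset F$. A geodesic which stays in a compact subset of $M$ can be extended, and this contradicts the maximality of $\sigma_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $p\ne q$ be points of $\Omega$. Apply (1) of Lemma \ref{lem:direction} to minimizing geodesics of $M_k$ from $p$ to $q$. We obtain a geodesic from $p$ which is directed to $q$ for a short time. By Proposition \ref{prop:extend} it reaches $q$ with length $\dist_\infty(p,q)\le\dist(p,q)$. Hence it is minimizing, and
\begin{equation}\label{eq:dinfty}
\dist_\infty=\dist .
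\end{equation}

Now let $c$ be any minimizing geodesic of $\bar M$ from $p$ to $q$. Since $M$ is open in $\bar M$, an initial piece of $c$ is a geodesic of $M$. It is directed to $q$ by \eqref{eq:dinfty}. Let $\gamma:[0,\dist(p,q)]\to M$ be its extension given by Proposition \ref{prop:extend}. The curves $c$ and $\gamma$ agree as long as $c$ stays in $M$, and the image of $\gamma$ is a compact subset of $M$. Hence $c=\gamma$.
\end{proof}

\section{The RCD condition and applications}\label{sec:rcd}
\subsection{The completion}
We use two known results. First, the $\RCD(0,\infty)$ condition is stable under pointed measured Gromov convergence \cite[Theorem 7.2]{GMS}. Second, an $\RCD(0,\infty)$ space of finite measure is $\RCD(K,N)$ if it satisfies the Bochner inequality
\begin{equation}\label{eq:bochner}
\int\left(\tfrac12|\nabla f|^2L\varphi-\varphi\langle\nabla f,\nabla Lf\rangle\right)\di\mu\ge\int\varphi\left(K|\nabla f|^2+\frac{(Lf)^2}N\right)\di\mu
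\end{equation}
for all $f\in D(L)$ with $Lf\in H^{1,2}$ and all non-negative $\varphi\in D(L)\cap L^\infty$ with $L\varphi\in L^\infty$. See \cite{AGS15, EKS, AMS, CM}. Here $L$ denotes the Laplacian of the metric measure space. By locality, on $M\subset\bar M$ it agrees with the operator of Section \ref{sec:hessian}.

\begin{proof}[Proof of (1) of Theorem \ref{thm:rcd}]
Each $M_k$ is a complete weighted manifold with $\Ric_\infty\ge0$, hence an $\RCD(0,\infty)$ space. Fix a base point in $\Omega$. Given $\eps>0$, choose a compact set $F\subset\Omega$ containing it, with $\mu(F)>1-\eps$. By \eqref{eq:dinfty} and Proposition \ref{prop:approx}, for large $k$ we have $|\dist_k-\dist|\le\eps$ on $F\times F$, and $\mu_k$ is $\eps$-close to $\mu$ in total variation. Put on $M_k\sqcup\bar M$ the distance which extends $\dist_k$ and $\dist$ and is given between the two spaces by
\[
\inf_{z\in F}\bigl(\dist_k(x,z)+\eps+\dist(z,x')\bigr).
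\]
Then the Prokhorov distance between $\mu_k$ and $\mu$ is $O(\eps)$. Thus $M_k\to\bar M$ in the pointed measured Gromov sense, and stability applies.
\end{proof}

For (2) we test the Bochner formula on the smooth part with cut-off functions, following the scheme of \cite{Honda, HS}. In those papers zero capacity makes the error of the cut-off vanish. Here the error need not vanish, but by (1) it has a sign.

\begin{proof}[Proof of (2) of Theorem \ref{thm:rcd}]
Assume first that $f\in D(L)$ is bounded and Lipschitz, with $Lf\in H^{1,2}(\bar M)$. By (1) and \cite[Lemma 3.2]{Savare}, we have $|\nabla f|^2\in H^{1,2}(\bar M)$, and the linear functional
\[
\Gamma(\varphi):=-\int\left(\tfrac12\langle\nabla|\nabla f|^2,\nabla\varphi\rangle+\varphi\langle\nabla f,\nabla Lf\rangle\right)\di\mu
\]
is non-negative on non-negative $\varphi\in H^{1,2}\cap L^\infty(\bar M)$.

By elliptic regularity $f\in H^{3,2}_{\mathrm{loc}}(M)$. Hence the Bochner formula holds on $M$ in the sense of distributions. Take $\zeta_j\in C_c^\infty(M)$ with $0\le\zeta_j\uparrow1$ on $M$. Since $\varphi(1-\zeta_j)\ge0$,
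\begin{align*}
\Gamma(\varphi)\ge\Gamma(\varphi\zeta_j)
&=\int\varphi\zeta_j\left(|\Hess f|^2+\Ric_\infty(\nabla f,\nabla f)\right)\di\mu\\
&\ge\int\varphi\zeta_j\left(K|\nabla f|^2+\frac{(Lf)^2}N\right)\di\mu ,
\end{align*}
where the last inequality is the usual pointwise consequence of $\Ric_N\ge K$. Let $j\to\infty$ and recall that $\mu(\bar M\setminus M)=0$. This gives \eqref{eq:bochner} for such $f$.

For general $f$, apply this to $P_tf^R$, where $f^R:=\max\{-R,\min\{f,R\}\}$. This function is bounded and Lipschitz by (1). Let $R\to\infty$ and then $t\to0$. In both limits the functions and their Laplacians converge in $H^{1,2}(\bar M)$, so \eqref{eq:bochner} follows.
\end{proof}

\subsection{The dimension parameter}
\begin{proof}[Proof of (3) of Theorem \ref{thm:rcd}]
We may assume $N<\infty$. For a tangent vector $v$, put $\alpha:=DV(x)\cdot v$ and $\beta:=DW(y)\cdot D^2\Phi\,v$. Then $\di w(v)=(\alpha+\beta)/2$. By \eqref{eq:MA}, the $g$-trace of $D^3\Phi(v,\cdot,\cdot)$ is $\beta-\alpha$. Thus \eqref{eq:ric} gives
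\begin{equation}\label{eq:S}
\Ric_\infty(v,v)\ge S:=\frac{(\beta-\alpha)^2}{4n}+\frac{\alpha^2}{2(N_1-n)}+\frac{\beta^2}{2(N_2-n)} .
\end{equation}
A term with $N_i=n$ or $N_i=\infty$ is read as zero. In the first case its numerator vanishes.

Put $\theta:=(N_2-N_1)/(N_1+N_2)$, which is read as $-1$ if $N_1=\infty$ and as $1$ if $N_2=\infty$. Write
\[
\alpha+\beta=\theta(\beta-\alpha)+(1+\theta)\alpha+(1-\theta)\beta .
\]
The Cauchy-Schwarz inequality gives
\[
\di w(v)^2\le\left(n\theta^2+\frac{(N_1-n)(1+\theta)^2}2+\frac{(N_2-n)(1-\theta)^2}2\right)S=(N-n)S,
\]
where a term with $N_i=\infty$ is omitted. Hence $\Ric_N\ge0$, and we conclude by (2).
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $n=1$, and let $\mu$ and $\nu$ have densities $N_1x^{N_1-1}$ and $N_2y^{N_2-1}$ on $(0,1)$. Then $D\Phi(x)=x^{N_1/N_2}$, and small balls of radius $r$ around the endpoint $0\in\bar M$ have measure $cr^N$, with $N$ as in \eqref{eq:harmonic}. By the Bishop-Gromov inequality, $\bar M$ is not $\RCD(0,N')$ for any $N'<N$. The same exponent appears in the monotonicity formula of \cite{CT} for homogeneous densities.
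\end{remark}

\subsection{Diameter bounds}
The next argument combines concentration with volume comparison, as in \cite{Kol}.

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
The pair is smooth, as noted after Definition \ref{def:pair}. By Theorem \ref{thm:rcd}, $\bar M$ is an $\RCD(0,2n)$ space. Put $R^2:=2\sqrt n\diam\Omega^*$. Lemma \ref{lem:u} gives $\dist(0,x)^2\le|x|\diam\Omega^*$. By Chebyshev's inequality and Gaussian concentration,
\[
\mu(B_R(0))\ge\mu(\{|x|<2\sqrt n\})\ge\tfrac12,\qquad
\mu(\bar M\setminus B_{2R}(0))\le\mu(\{|x|\ge8\sqrt n\})\le e^{-49n/2}.
\]
Suppose that there is a point $z$ with $\dist(0,z)=4R$. Then $B_{2R}(z)$ is disjoint from $B_{2R}(0)$, while the Bishop-Gromov inequality \cite{Sturm} gives
\[
\mu(B_{2R}(z))\ge(2/5)^{2n}\mu(B_{5R}(z))\ge\tfrac12(2/5)^{2n}>e^{-49n/2}.
\]
This is impossible. Since $M$ is connected, $\diam M\le8R$, and $8\sqrt2<12$.
\end{proof}

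\begin{proof}[Proof of Corollary \ref{cor:moment}]
Since $D^2V=g$, \eqref{eq:ric} gives $\Ric_\infty\ge\frac12$. So the first assertion follows from Theorems \ref{thm:convex} and \ref{thm:rcd}. If $\nu$ is uniform, then $\beta=0$ in the notation of \eqref{eq:S}, and
\[
\Ric_\infty(v,v)\ge\tfrac12|v|^2+\frac{\alpha^2}{4n}=\tfrac12|v|^2+\frac{\di w(v)^2}n .
\]
Thus $\Ric_{2n}\ge\frac12$, and $\bar M$ is an $\RCD(\frac12,2n)$ space. Compactness and the diameter bound follow from the Bonnet-Myers theorem for such spaces \cite{Sturm}.
\end{proof}

\section{Discussion and open problems}\label{sec:open}
The smoothness of $g$ was used in an essential way in Lemma \ref{lem:direction} and Proposition \ref{prop:extend}, to know that geodesics do not branch inside $\Omega$.

\begin{question}
Does Theorem \ref{thm:convex} hold when $V$ and $W$ are merely convex and $g$ is only a continuous Riemannian metric?
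\end{question}

Our proof shows that minimizing geodesics avoid $\bar M\setminus M$, but it does not describe this set.

\begin{question}
For which log-concave pairs with bounded supports is $\bar M$ homeomorphic to the closure of the graph of $D\Phi$?
\end{question}

Finally, suppose that $\Omega$ and $\Omega^*$ are bounded convex sets, and that the densities are smooth and positive on their closures but not log-concave. Then $D^2\Phi$ belongs to $L^p$ for every finite $p$, but it may be unbounded \cite{CT}. So \eqref{eq:ric} gives only an integral lower bound on the curvature.

\begin{question}
Is $M$ geodesically convex in this case?
\end{question}

\end{document}
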